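\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\GW}{GW}

\begin{document}
\title[Fillings and overtwistedness for left-handed twists]{Fillings and overtwistedness of open books with left-handed fractional twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a fractional twist of power $\ell$ on a Liouville domain $W$. We show that an open book whose monodromy is a negative power of $\tau$ can be strongly fillable only if $\ell=1$ and exactly one class of lines in the compactification of $W$ has a non-zero count through a point and a cycle of $W$. No semi-positivity is assumed. This contains the non-fillability theorem of Chiang, Ding and van Koert, and answers their question on $T^*\CP^m$ for strong fillings. In dimension five the condition is also sufficient. Finally, we prove that these open books are overtwisted for Donaldson hypersurfaces of high degree and for large classes of projective divisors.
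\end{abstract}

\maketitle

\section{Introduction}
Overtwisted contact structures were defined in all dimensions by Borman, Eliashberg and Murphy \cite{BEM}, and Casals, Murphy and Presas \cite{CMP} showed that negative stabilizations are overtwisted. Other left-handed monodromies are less well understood. Chiang, Ding and van Koert \cite{CDK} introduced a natural family of them, which we now recall.

Let $(W^{2n-2},\lambda)$ be a connected Liouville domain whose boundary $P$ is a prequantization bundle over $Q$. Suppose that rotation of the fibers by $1/\ell$ of a turn extends to a free $\Z_\ell$-action on $(W,\lambda)$. Undoing this rotation in a collar gives the right-handed {\bf fractional twist} $\tau$ of power $\ell$. For $\ell=1$ it always exists and is called the fibered twist. We study
$$
Y_N=\OB(W,\tau^{-N}),\qquad N\geq 1.
$$
By \cite[Theorem 1.2]{CDK}, $Y_1$ has no semi-positive strong filling if $\ell>1$. The same is shown for $\ell=1$ under a condition on $\pi_1$, under a condition on Chern classes and Morse indices, and for $W=T^*\mathbb{HP}^m$ or $T^*Ca\mathbb P^2$. The page $T^*\CP^m$ is left as an open question. More recently, Zhou \cite[Corollary 6.11]{Zh} proved that the contact homology of $Y_1$ vanishes if $\ell=1$, $W$ is the complement of an ample divisor $Q$ in a projective manifold $M$, and $H_*(M;\Q)\to H_{*-2}(Q;\Q)$ is not onto. This does not apply to $T^*\CP^m$ either. For a general obstruction to Liouville fillings of open books, see \cite{CHT}.

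Some condition is needed, since $Y_N$ is the standard sphere if $W$ is a ball. We shall replace all of the above conditions by a single one. Collapsing the fibers in the boundary of $W/\Z_\ell$ gives a closed symplectic manifold $(M,\omega_M)$, in which $Q$ is a hypersurface Poincar\'e dual to $[\omega_M]$. For $\ell=1$, call $A\in H_2(M;\Z)/\text{torsion}$ a {\bf line class} if $A\cdot Q=1$. Call a line class {\bf essential} if the genus zero Gromov--Witten invariant $\GW^M_A(\pt,a)$ is non-zero for some $a\in H_*(W;\Q)$.

\begin{theorem}\label{thm:main}
If $Y_N$ is strongly fillable for some $N\geq1$, then $\ell=1$ and there is exactly one essential line class.
\end{theorem}

The following consequences are easy to check. In (2)--(4) we take $\ell=1$, and $d$ denotes the largest degree with $H_d(W;\Q)\neq0$.

\begin{corollary}\label{cor:cases}
None of the $Y_N$ is strongly fillable if one of the following holds.
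\begin{enumerate}
\item $\ell>1$, or a fiber of $P$ is non-contractible in $W$.
\item $H_*(W;\Q)\to H_*(M;\Q)$ is not injective.
\item $d$ is odd, or $b_j(W)\neq b_{d-j}(W)$ for some $j$.
\item $c_1(M)=r[\omega_M]$ and $d\neq 2(n-r)$.
\item $W$ is the disk cotangent bundle of a compact rank one symmetric space, for instance of $\CP^m$.
\end{enumerate}
\end{corollary}

Items (1) and (4) contain all four cases of \cite[Theorem 1.2]{CDK}, and (2) is Zhou's condition without projectivity. Item (5) answers the question in \cite{CDK} for strong fillings. For $T^*\CP^m$ the obstruction is that there are \emph{two} essential classes.

In dimension five, Theorem~\ref{thm:main} is sharp.

\begin{theorem}\label{thm:five}
If $\dim W=4$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some $Y_N$ is strongly fillable.
\item[(b)] Every $Y_N$ is Liouville fillable.
\item[(c)] $\ell=1$, and there is exactly one essential line class.
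\item[(d)] $\ell=1$, and either $(M,Q)$ is diffeomorphic to $(\CP^2,\CP^1)$, or $M$ is an $S^2$-bundle and $Q$ is a section which is not a sphere of square $2$.
\end{enumerate}
\end{theorem}

The authors of \cite{CDK} found no direct relation between their manifolds and bLobs or negative stabilizations. For the standard sources of examples, these manifolds are nevertheless overtwisted.

\begin{theorem}\label{thm:ot}
Let $n\geq3$. Then $Y_N$ is overtwisted in each of the following cases.
\begin{enumerate}
\item $Q\subset M$ is a Donaldson hypersurface of sufficiently high degree, and $\ell,N$ are arbitrary.
\item $M$ is projective, $Q\in|k\mathcal H|$ with $\mathcal H$ very ample and $k\geq3$, and $\ell,N$ are arbitrary.
\item $M$ is projective, $Q$ is very ample, and $N<\ell$.
\end{enumerate}
In (2) and (3), $\omega_M$ is a K\"ahler form.
\end{theorem}

For example, (2) applies to every negative power of the fractional twist on the Brieskorn variety $\{z_1^k+\dots+z_n^k=1\}$ with $k\geq3$.

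To prove Theorem~\ref{thm:main}, we close up an assumed filling by symplectic cuts. Related caps appear in \cite{MNW,DGZ}. The closed manifold contains a copy of $M$ and an explicit family of spheres. Forced through a point of $M$, such a sphere must split off a line. Associativity of the quantum product turns this into the statement that the generating function of the lines is a unit, much as in Seidel's work \cite{Se}, and units in a group ring of a lattice are monomials. For a related use of invertibility, see \cite{BJ}. The fillings in Theorem~\ref{thm:five} are constructed by hand. For Theorem~\ref{thm:ot} we spin three-dimensional pictures around a vanishing cycle and apply the criteria of \cite{CMP}.

\subsection*{Plan of the paper}
Section~\ref{sec:setup} gives a model for $Y_N$ and lists the facts on Gromov--Witten invariants that we use. Section~\ref{sec:lines} deals with lines in $M$, and Section~\ref{sec:cap} with spheres in a capped filling. We construct fillings in Section~\ref{sec:fill} and give a criterion for overtwistedness in Section~\ref{sec:ot}. The theorems are assembled in Section~\ref{sec:proofs}, where we also say what remains open.

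\section{Definitions and setup}\label{sec:setup}
We write $S^1=\R/\Z$. On $\C$ we use the coordinates $v=\pi|u|^2$ and $\phi=\arg(u)/2\pi\in S^1$. Classes of curves are integral modulo torsion, and all other homology is rational.

\subsection{Fractional twists}\label{sec:twists}
Put $\alpha=\lambda|_P$. Its Reeb flow $R^t$ is a free $S^1$-action, and $d\alpha$ descends to a symplectic form $\omega_Q$ on $Q$. Let $\zeta$ be the generator of the $\Z_\ell$-action with $\zeta|_P=R^{1/\ell}$. Our $W$ is the adapted cover denoted by $\tilde W$ in \cite{CDK}.

The Liouville flow embeds $P\times(0,\infty)\ni(p,y)$ in the completion $\widehat W$, with $\lambda=y\alpha$. We set $y=0$ on the complement, so that $W=\{y\leq1\}$. Choose a non-increasing function $f$ equal to $1/\ell$ near $0$ and to $0$ near $1$. Then $\tau(p,y)=(R^{f(y)}p,y)$, and $\tau=\zeta$ where $y$ is small.

The form $\ell\lambda$ descends to a form $\lambda_V$ on $V=W/\Z_\ell$, and $d\lambda_V$ induces $\omega_M$. Near $Q$ we have
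\begin{equation}\label{eq:collar}
\lambda_V=(1-\rho)\alpha_V,
\end{equation}
where $\rho=1-y$ is the area coordinate on the normal disks and $\alpha_V$ is a connection form. Conversely, if a symplectic hypersurface $Q$ in a closed manifold $(M,\omega_M)$ is dual to $[\omega_M]$, then $\omega_M$ has a primitive on $M\setminus Q$ of the form \eqref{eq:collar} in a symplectic tubular neighborhood, see \cite{Gi}. The possible forms $\alpha_V$ form a convex set, the neighborhood is unique up to isotopy, and the remaining choice of $\lambda_V$ is convex. By Gray stability, $Y_N$ depends only on the symplectic pair $(M,Q)$ and on the cover.

\subsection{A model for the open book}
Put $\nu=N/\ell$.

\begin{lemma}\label{lem:model}
The contact manifold $Y_N$ is obtained by gluing
$$
Y^-=(P\times\C,\ \alpha+v\,d\phi)\quad\text{and}\quad
Y^+=\big((\widehat W\times\R)/(w,z)\sim(\zeta^Nw,z+1),\ \lambda+dz\big)
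$$
along $\{v>\nu\}\cong\{y>0\}$ via $(p,v,\phi)\mapsto(R^{\nu\phi}p,\ y=\frac1{v-\nu},\ z=\phi)$.
\end{lemma}

\begin{proof}
Put $g=Nf$ and $U=1-\int_0^ysg'(s)\,ds>0$, so that $(\tau^N)^*\lambda=\lambda-dU$. In the conventions of \cite{CDK}, $Y_N$ is built from the mapping torus $(W\times\R)/(w,z)\sim(\tau^Nw,z+U)$ with the form $\lambda+dz$. Parametrize the part $y>0$ by $(p,y,\phi)\mapsto(R^{g(y)\phi}p,y,U(y)\phi)$. The form pulls back to $y(\alpha+v\,d\phi)$, where
$$
v=\frac1y\Big(1+\int_0^yg\Big),\qquad \frac{dv}{dy}=-\frac U{y^2}<0 .
$$
Hence this part and the neighborhood of the binding together form $Y^-$. For small $y$ we have $U=1$ and $v=\nu+1/y$, which is the stated gluing.
\end{proof}

It follows that the symplectization of $Y_N$, with its Liouville form $\Lambda$, is covered by the two charts
\begin{equation}\label{eq:charts}
\big(Y^-\times(0,\infty)_y,\ y\alpha+v\,d\phi\big),\qquad
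\big(Y^+\times(0,\infty)_\mu,\ \lambda+\mu\,dz\big).
\end{equation}
The transition map is $(p,y,v,\phi)\mapsto(R^{\nu\phi}p,\ y,\ z=\phi,\ \mu=v-\nu y)$. The functions $y$ and $\mu$ are defined everywhere, and $\max(y,\mu)$ is continuous, positive and homogeneous of degree one. So the sets $\{\max(y,\mu)\geq\kappa\}$ form a neighborhood basis of the positive end.

\subsection{Gromov--Witten invariants}
Let $(Z,\Omega)$ be a closed symplectic manifold and $J$ a compatible almost complex structure. We use the genus zero invariants $\GW_B\colon H_*(Z^k)\to\Q$, see \cite{FO} or \cite{HS,Hi}, only through the following properties.
\begin{itemize}
\item[(G1)] $\GW_B$ vanishes on a cycle in $Z^k$ that is met by no $k$-pointed stable $J$-curve of class $B$. If the only curves meeting the cycle are regular simple spheres, and the intersection is transverse, then $\GW_B$ is their signed count.
\item[(G2)] On triples, $\GW_0$ is the intersection number. For $B\neq0$, inserting a class $D$ of codimension $2$ multiplies the invariant by $B\cdot D$.
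\item[(G3)] Let $e_i,e^i$ be dual bases of $H_{\rm even}(Z)$. For even classes $a_1,\dots,a_4$, the sum
$$
\sum_{B_1+B_2=B}\ \sum_i\GW_{B_1}(a_1,a_2,e_i)\GW_{B_2}(e^i,a_3,a_4)
$$
is symmetric in $a_1,\dots,a_4$.
\end{itemize}
We also use Gromov compactness, and positivity of intersections with $J$-complex hypersurfaces \cite[Proposition 7.1]{CM}.

\section{Lines in the compactified page}\label{sec:lines}
In this section $\ell=1$, and we identify the interior of $W$ with $M\setminus Q$. Fix a compatible $J_M$ for which $Q$ is complex and which is generic away from $Q$. A line class $A$ has the least possible positive area. So its spheres, which we call lines, are simple and cannot bubble. Lines not contained in $Q$ are regular and meet $Q$ exactly once. For $a,b\in H_*(W)$ put $\langle a,b\rangle_A=\GW_A^M(a,b)$. By the dimension formula, this vanishes unless
$$
\deg a+\deg b=2n-2c_1(A).
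$$

\begin{lemma}\label{lem:duality}
If $A$ is essential, then $\langle\ ,\ \rangle_A$ is non-degenerate on $H_*(W)$. In particular $d=2n-2c_1(A)$ and $b_j(W)=b_{d-j}(W)$. Moreover, $H_*(W)\to H_*(M)$ is injective, $Q$ is connected, and the fibers of $P$ are contractible in $W$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the oriented manifold of lines of class $A$ with two marked points, possibly equal, that are mapped to $M\setminus Q$. The evaluation map $\mathcal L\to(M\setminus Q)^2$ is proper. Thus $\langle a,b\rangle_A=\pm\int_{\mathcal L}ev_1^*a^\vee\cup ev_2^*b^\vee$, where $a^\vee,b^\vee$ are the compactly supported duals.

Both marked points lie in the complement of one point of the domain, which is an affine line. Moving one to the other along a segment gives a homotopy from $ev_1$ to $ev_2$ in $M\setminus Q$. Hence
$$
\langle\beta\cap a,b\rangle_A=\pm\langle a,\beta\cap b\rangle_A\qquad\text{for all }\beta\in H^*(W).
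$$
Choose $a$ with $\langle a,\pt\rangle_A=1$. Given $0\neq b\in H_j(W)$, choose $\beta\in H^j(W)$ with $\beta(b)=1$. Then $\langle\beta\cap a,b\rangle_A=\pm1$, which proves non-degeneracy.

Injectivity follows because the pairing factors through $H_*(M)$. If $P$ were disconnected, a component of $P$ would be non-zero in $H_*(W)$ and zero in $H_*(M)$. Finally, a line through a point of $W$, with a small disk around $Q$ removed, contracts a fiber.
\end{proof}

\section{Holomorphic spheres in a capped filling}\label{sec:cap}
Throughout this section $N=1$, and we assume that $Y_1$ has a strong filling.

\subsection{The cap}
Complete the filling by the positive end of \eqref{eq:charts}, take $\kappa$ large, and discard the set $\{\max(y,\mu)>\kappa\}$. If $\ell>1$, also remove the corner $\{v>\kappa'\}$, where $\kappa'$ is slightly smaller than $\kappa+\kappa/\ell$.

The boundary faces are level sets of $y$, of $v$ (if $\ell>1$), and of $\ell\mu=\ell v-y$. Each of these Hamiltonians generates a free circle action near its face. At a corner, the torus action generated by $(y,v)$ is free, and the two adjacent Hamiltonians form a basis of $\Z y+\Z v$. So symplectic cutting gives a smooth closed symplectic manifold $(Z^{2n},\Omega)$.

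The three faces become symplectic hypersurfaces $D$, $E$ and $M$, with $E=\emptyset$ if $\ell=1$. They meet orthogonally and have no triple points. The last one is a rescaled copy of $(M,\omega_M)$. The first is a product $D=Q\times S^2$, where $Q$ carries $\kappa\omega_Q$, and $S^2$ has area $2\kappa$ if $\ell=1$ and area $\kappa'$ otherwise. Put
$$
H=E+\ell M,\qquad S_q=\{q\}\times S^2\subset D .
$$
Fix a point $q_0\in Q$ and let $S=[S_{q_0}]$. The sphere $S_q$ meets $E\cup M$ once, at $\infty\in S^2$. This point lies in $M$ if $\ell=1$, and in $E\setminus M$ otherwise. If $\ell=1$, then $M$ has a product neighborhood $M\times D^2$, which $D$ meets in $Q\times D^2$.

The periods of $\Lambda$ on the collapsed circles are $\kappa$, $\kappa'$ and $\ell\kappa$. By Stokes' theorem, every class $B$ carried by $D\cup E\cup M$ satisfies
\begin{equation}\label{eq:area}
\Omega(B)=\kappa\,B\cdot D+\kappa'\,B\cdot E+\ell\kappa\,B\cdot M .
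\end{equation}
Near $E\cup M$ and off the hypersurfaces we also have the closed form $dz=d\phi$, with periods $0$, $1$ and $\ell$. Therefore
\begin{equation}\label{eq:H}
B\cdot H=0\qquad\text{if $B$ is carried by }E\cup M .
\end{equation}
If a sphere $B$ in $D$ projects to $B_Q$ in $Q$ and has degree $j$ over $S^2$, then \eqref{eq:area} gives
\begin{equation}\label{eq:inD}
B\cdot H=j,\qquad B\cdot D=\omega_Q(B_Q)+j\,S\cdot D,\qquad
S\cdot D=\begin{cases}1&\ell=1,\\0&\ell>1.\end{cases}
\end{equation}

Choose a compatible $J$ for which $D$, $E$ and $M$ are complex and which is a product on $D$. If $\ell=1$, we also take $J=J_M\times i$ near $M$. Positivity of intersections and \eqref{eq:area}--\eqref{eq:inD} give the following.

\begin{lemma}\label{lem:nef}
Every non-constant $J$-sphere $B$ has $B\cdot D\geq0$ and $B\cdot H\geq0$. If $\ell=1$, and $B$ meets $D$ or lies in $M$, then $B\cdot D>0$. \qed
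\end{lemma}

\begin{lemma}\label{lem:regular}
The sphere $S_q$ is regular, and moves in a family of dimension $2n-2+2S\cdot D$. An infinitesimal deformation of $S_q$ that is tangent to $D$ at $S\cdot D+1$ distinct points is, up to reparametrization, a constant vector in $T_qQ$.
\end{lemma}

\begin{proof}
The linearized operator preserves $TD|_{S_q}=TS^2\oplus T_qQ$ and is standard there. On the quotient line bundle, which has degree $S\cdot D\geq0$, it induces a real Cauchy--Riemann operator. Such an operator is onto, and non-zero elements of its kernel have at most $S\cdot D$ zeros.
\end{proof}

\subsection{Fractional twists}
\begin{proposition}\label{prop:frac}
We have $\ell=1$.
\end{proposition}

\begin{proof}
Suppose that $\ell>1$. Every component of a stable curve of class $S$ has zero intersection with $D$. So a non-constant component meeting $D$ lies in $D$, and covers some $S_q$ by \eqref{eq:inD}. As the curve is connected and $S\cdot H=1$, the only such curve through a point of $S_{q_0}$ is $S_{q_0}$. Lemma~\ref{lem:regular} and (G1) give $\GW_S(\pt)=\pm1$. Hence some stable curve of class $S$ meets $M$.

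Write its class as $B+B'$, where $B'$ collects the components in $E\cup M$. By \eqref{eq:H}, $B\cdot E+\ell B\cdot M=1$, and both terms are non-negative. Thus $B\cdot E=1$ and $B\cdot M=0$. It follows that $B'\cdot E=B'\cdot M=B'\cdot D=0$, and so $\Omega(B')=0$ by \eqref{eq:area}. Hence no non-constant component lies in $E\cup M$. Since $B\cdot M=0$, the curve misses $M$, a contradiction.
\end{proof}

\subsection{Fibered twists}
Now $\ell=1$ and $H=M$. Let $\iota\colon M\to Z$ be the inclusion. In $Z$, the class $[Q]=[M]\cap[D]$ is represented by $Q\times\{u\}\subset D$ for any $u\in S^2$.

\begin{lemma}\label{lem:count}
Let $S'\cdot M=S'\cdot D=1$. Then $\GW_{S'}(Q,M,\pt)$ equals $\pm1$ if $S'=S$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Use the constraints $Q\times\{u_1\}$, $M$ and $(q_0,u_2)$, with $u_1,u_2,\infty$ distinct. By Lemma~\ref{lem:nef}, exactly one non-constant component of a curve of class $S'$ meets $D$, and it has intersection number $1$ with $D$. If the curve satisfies the constraints, this component contains two points of $D$, so it lies in $D$. By \eqref{eq:inD} it is $S_{q_0}$, and by connectedness there is no other non-constant component. Now apply Lemma~\ref{lem:regular} and (G1).
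\end{proof}

\begin{lemma}\label{lem:inj}
The map $\iota_*\colon H_2(M)\to H_2(Z)$ is injective.
\end{lemma}

\begin{proof}
Consider a curve of class $S$ through $Q\times\{u_1\}$, where $u_1\neq\infty$. The component through $Q\times\{u_1\}$ uses up the intersection number with $D$. By Lemma~\ref{lem:nef}, no non-constant component lies in $M$. Hence the curve meets $M$ in a single point.

Given $0\neq b\in H_2(M)$, choose $b'$ with $b\cdot b'=1$ in $M$. The class $b\times b'-[M]\times\pt$ has zero intersection with the diagonal of $M\times M$, so it has a representative disjoint from the diagonal. By (G1), $\GW_S(Q,\iota_*b,\iota_*b')=\GW_S(Q,M,\pt)\neq0$. Thus $\iota_*b\neq0$.
\end{proof}

\begin{proposition}\label{prop:one}
There is exactly one essential line class.
\end{proposition}

\begin{proof}
Let $S'\cdot M=S'\cdot D=1$. We apply (G3) in the class $S'$ to two orderings of $M,M,D,\pt$. By Lemma~\ref{lem:nef}, only classes $B_1,B_2$ meeting $M$ and $D$ non-negatively contribute.

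Take first the ordering $(M,D;M,\pt)$. If $B_1$ and $B_2$ are both non-zero, then (G2) requires both to meet $M$ positively, which is impossible. The term $B_2=0$ vanishes. The term $B_1=0$ equals $\GW_{S'}(Q,M,\pt)$.

For the ordering $(M,M;D,\pt)$, the terms with $B_1=0$ or $B_2=0$ vanish, since $[M]\cap[M]=0$ and $[D]\cap\pt=0$. In the other terms (G2) forces $B_1\cdot M=B_2\cdot D=1$, and therefore $B_1\cdot D=B_2\cdot M=0$. For a class $B$ with $B\cdot M=1$ and $B\cdot D=0$, put
$$
e_B=\sum_i\GW_B(M,M,e_i)\,e^i\in H_*(Z).
$$
Curves of class $B$ miss $D$ by Lemma~\ref{lem:nef}. So $e_B$ has zero intersection with all cycles in $D$, that is, its Poincar\'e dual restricts to zero on $D$. In particular it restricts to zero on $Q\subset M$. Hence $e_B\cap M\in H_*(M)$ is the image of a class $a_B\in H_*(W)$.

A curve of class $B_2$ through a point of $W\subset M$ lies in $M$, because $B_2\cdot M=0$. It is a line, because $B_2\cdot D=1$. It is regular in $Z$, because $J$ is a product near $M$. By (G1) and (G2),
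$$
\GW_{B_2}(e_B,D,\pt)=\sum_{\iota_*A=B_2}\langle\pt,a_B\rangle_A .
$$
Comparing the two orderings and using Lemma~\ref{lem:count}, we obtain
\begin{equation}\label{eq:unit}
\sum_{A,B}\langle\pt,a_B\rangle_A\ t^{\iota_*A+B}=\pm\,t^S .
\end{equation}
Here $A$ runs over the line classes, and $B$ over the classes with $B\cdot M=1$ and $B\cdot D=0$. There are only finitely many non-zero terms below any given area.

By \eqref{eq:unit}, an essential class exists. By Lemma~\ref{lem:duality}, $H_d(W)$ has a single generator $o$, and $\langle\pt,\cdot\rangle_A$ vanishes in all other degrees for every $A$. Put $n_A=\langle\pt,o\rangle_A$, and let $m_Bo$ be the part of $a_B$ of degree $d$. Then \eqref{eq:unit} reads
$$
\Big(\sum_An_At^{\iota_*A}\Big)\Big(\sum_Bm_Bt^B\Big)=\pm\,t^S .
$$
All line classes have the same area. The group ring of $H_2(Z;\Z)/\text{torsion}$ over $\Q$ is an integral domain, so the terms of lowest area show that the first factor is a unit in this ring. Hence it is a monomial. By Lemma~\ref{lem:inj}, exactly one $n_A$ is non-zero.
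\end{proof}

\section{Fillings in dimension five}\label{sec:fill}
In this section $\dim W=4$, and $(M,Q)$ is as in Theorem~\ref{thm:five}(d).

\begin{proposition}\label{prop:genus0}
If $Q$ is a sphere, then every $Y_N$ is Liouville fillable.
\end{proposition}

\begin{proof}
Put $k=Q\cdot Q>0$. The complement of $Q$ is exact, so it contains no exceptional spheres. By \cite[Theorem 1.4, Corollary 1.5]{McD1}, the pair is determined up to symplectomorphism by its diffeomorphism type and the class $[\omega_M]$, and $k=1$ occurs only for $\CP^2$. So $(M,Q)$ is either a plane in $\CP^3$ with a line, or a rational normal scroll of degree $k\geq3$ with a hyperplane section.

In the second case we can take $M$ to be a hyperplane section of the threefold scroll $\mathbb P(\mathcal O(1)^2\oplus\mathcal O(k-2))$ over $\CP^1$. A hyperplane section of this threefold is singular only if it contains a plane of the ruling, which is a condition of codimension two. In both cases, then, $M$ is a member of a pencil with base locus $Q$ and without singular members.

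For a Lefschetz pencil, the fibered twist of the complement of the base locus in a member is symplectically isotopic, relative to the boundary, to the product of the Dehn twists in the vanishing cycles, see \cite{Oba,Av2}. Here the product is empty. So $Y_N\cong\OB(W,\mathrm{id})$, which bounds $W\times D^2$.
\end{proof}

In positive genus we do not try to trivialize $\tau$. We use the closed one-forms on $Q$ to make Thurston's construction of symplectic forms on fibrations exact.

\begin{proposition}\label{prop:genus}
If $Q$ has positive genus, then every $Y_N$ is Liouville fillable.
\end{proposition}

\begin{proof}
\emph{Step 1: a circle action.}
The fiber class of $M$ contains a symplectic sphere and has minimal area. So its $J_M$-spheres are the fibers of a map $\Pi\colon M\to Q$ with $\Pi|_Q=\mathrm{id}$, see \cite{McD1,LM}. Let $\Pi_0$ be the projection of the tubular neighborhood of $Q$. Along $Q$, both $d\Pi$ and $d\Pi_0$ are complex linear projections. Interpolate between the two maps, very close to $Q$, with a cutoff function $\chi$ of the radius $r$ for which $|r\chi'|$ is small. The kernels of the differential stay close to complex lines, so the fibers remain symplectic.

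We get a fibration $\Pi\colon\widehat W\to Q$ by symplectic planes which is induced by $P\to Q$ near $\{y\geq1\}$. The group of diffeomorphisms of the disk relative to its boundary is contractible. Hence $R^t$ extends from $\{y\geq1\}$ to a smooth circle action on $\widehat W$ that preserves each fiber. It need not be symplectic. Let $h$ be the value of $\lambda$ on its generator, so that $h=y$ for $y\geq1$.

On $\widehat W\times\C$ define a one-form without $\C$-components by
$$
\Lambda_0=(1-\chi_0(v))\,\lambda+\chi_0(v)\,(R^{N\phi})^*\lambda ,
$$
where $\chi_0$ increases from $0$ near $v=0$ to $1$ for $v\geq1$. Then $d\Lambda_0$ is positive on the fibers of $\widehat W\times\C\to Q\times\C$, and $\Lambda_0=y\alpha$ for $y\geq1$. For $v\geq1$ we use $w'=R^{N\phi}w$ as the coordinate on $\widehat W$, and then $\Lambda_0=\lambda-Nh\,d\phi$.

\emph{Step 2: a form on $Q\times\C$.}
Let $\vartheta=\vartheta_1+i\vartheta_2\neq0$ be a holomorphic one-form on $Q$, so $\vartheta_1\wedge\vartheta_2\geq0$. Choose $\beta$ such that $\sigma=\vartheta_1\wedge\vartheta_2+d\beta$ is a positive area form. For functions $F(v)$ and $G(v)$ put
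$$
\gamma=F\operatorname{Re}(e^{2\pi i\phi}\vartheta)+G\beta .
$$
Denote partial derivatives by subscripts. Then $(dv\wedge d\phi+d\gamma)^2=2\,dv\wedge d\phi\wedge K$, where
$$
K=d_Q\gamma-\gamma_v\wedge\gamma_\phi
=\pi(F^2)'\,\vartheta_1\wedge\vartheta_2+G\,d\beta+2\pi FG'\,\beta\wedge\operatorname{Im}(e^{2\pi i\phi}\vartheta).
$$
Given $\delta>0$, take $\pi F^2=\delta v$ and $G=\delta$ for $v\leq1$. There $\gamma$ is smooth and $K=\delta\sigma$. For every $\epsilon>0$ we can extend $F$ and $G$ with compact support so that
\begin{equation}\label{eq:FG}
K\geq-\epsilon\sigma,\qquad |F'|,|G'|\leq\sqrt\delta\quad\text{for }v\geq1 .
\end{equation}
Indeed, first keep $\pi F^2=\delta v$ and lower $G$ to zero with $\sqrt v\,|G'|$ very small. This is possible since $\int^\infty v^{-1/2}dv$ diverges. In this range the first two terms of $K$ add up to $(\delta-G)\vartheta_1\wedge\vartheta_2+G\sigma\geq0$. Then bring $F$ to zero, keeping $(F^2)'$ almost non-negative.

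\emph{Step 3: the filling.}
On $\widehat W\times\C$ put
$$
\Lambda=\Lambda_0+T\big(v\,d\phi+\chi_1(y)\gamma\big),
$$
where $T>0$, and $\chi_1$ is a cutoff function equal to $1$ up to a large value of $y$ and to $0$ near infinity. We choose $\delta$, $T$, $\epsilon$ and $\chi_1$ in this order.

On $\{y\leq1,\ v\leq1\}$, the form $dv\wedge d\phi+d\gamma$ is symplectic on the base. So $d\Lambda$ is symplectic once $T$ is large, depending on $\delta$. On $\{y\leq1,\ v\geq1\}$ we compute in the coordinate $w'$:
$$
(d\Lambda)^3=3T\,dv\wedge d\phi\wedge d\lambda\wedge\big(d\lambda+2TK-2N\gamma_v\wedge dh\big).
$$
By \eqref{eq:FG}, this is positive if $\delta$ and $T\epsilon$ are small. The bound needed on $\delta$ does not depend on $T$. On $\{y\geq1\}$ we have
$$
(d\Lambda)^3=6T\,dv\wedge d\phi\wedge dy\wedge\alpha\wedge\big(y\omega_Q+T(\chi_1d_Q\gamma-\chi_1^2\gamma_v\wedge\gamma_\phi)\big).
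$$
Where $\chi_1=1$, the last factor is $y\omega_Q+TK$, which is positive for small $T\epsilon$. Elsewhere $y$ is so large that $y\omega_Q$ dominates. Thus $d\Lambda$ is symplectic.

Put $\mu=Tv-Nh(w')$ for $v\geq1$. For large $\kappa$ we have $\Lambda=y\alpha+Tv\,d\phi$ on $\{y\geq\kappa\}$, and $\Lambda=\lambda+\mu\,d\phi$ on $\{\mu\geq\kappa\}$. After renaming $Tv$ as $v$, these are the charts \eqref{eq:charts} with their transition map. Their union has relatively compact complement. So $(\widehat W\times\C,\Lambda)$ is the completion of a Liouville filling of $Y_N$.
\end{proof}

\section{Loose unknots and plastikstufes}\label{sec:ot}
In this section $n\geq3$. By \cite[Theorem 1.1]{CMP}, a contact manifold $Y^{2n-1}$ is overtwisted if its standard Legendrian unknot is loose, or if it contains a small plastikstufe with spherical core and trivial rotation. We recall how these objects arise.

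Let $L=S^{n-2}$, let $\mathcal T$ be a contact $3$-manifold, and let $L\times\mathcal T\to Y$ be an embedding that pulls a contact form of $Y$ back to one of $\mathcal T$. By the coisotropic neighborhood theorem, its neighborhood is modelled on $T^*L\times\mathcal T$. A Legendrian is loose if it meets some open set in the product of $L$ with a stabilized arc in a Darboux ball of $\mathcal T$. The product of $L$ with an overtwisted disk in $\mathcal T$ is a plastikstufe. It is small with trivial rotation if some Legendrian disk meets it exactly in the product of $L$ with the closure of a radial leaf, this product being a collar of the disk. See \cite[Section 2]{CMP} and \cite{MNPS}.

\subsection{Quadric charts}
\begin{definition}
A {\bf quadric chart of capacity $c$} is a symplectic embedding of the ball $\{\pi|\xi|^2<c\}\subset\C^{n-1}$ into $(M,\omega_M)$ under which $Q$ pulls back to $\{\sum\xi_j^2=\epsilon\}$, where $0<\pi\epsilon<c$.
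\end{definition}

\begin{lemma}\label{lem:normal}
Suppose that there is a quadric chart of capacity $c$. For suitable choices in Section~\ref{sec:twists}, the following holds.
\begin{enumerate}
\item There is a properly embedded Lagrangian $C\cong\R^{n-1}$ in $\widehat W$ with $\lambda|_C=0$ and $C\cap\zeta^jC=\emptyset$ for $\ell\nmid j$. Moreover $C\cap\{y>0\}=L\times(0,\infty)$, where $L\subset P$ is a Legendrian sphere that embeds in $Q$.
\item If $c>2$, then for every $\delta>0$ there is an embedding of $L\times S^1\times(-\delta,\infty)\ni(x,\theta,\eta)$ into $\widehat W$ that pulls $\lambda$ back to $\eta\,d\theta$. It equals $(R^\theta x,\eta)$ for large $\eta$, it intertwines $\theta\mapsto\theta+1/\ell$ with $\zeta$, and it meets $C$ in $\{\theta=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb S\subset\R^{n-1}$ be the unit sphere, and let $\Delta=\{s\in\C:\operatorname{Re}s>0,\ \pi|s|^2<c\}$. In the chart, put
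$$
C_M=\{sx: x\in\mathbb S,\ 0\leq s\leq\sqrt\epsilon\},\qquad
\Gamma=\{sx: x\in\mathbb S,\ s\in\Delta\}\cong\mathbb S\times\Delta .
$$
Then $C_M$ is a Lagrangian disk, and $\omega_M|_\Gamma$ is the area form of $\Delta$. Both sets meet $Q$ exactly in $\partial C_M$, and the disks $\{x\}\times\Delta$ are orthogonal to $Q$. Choose polar coordinates $(\rho,\theta)\in[0,c/2)\times S^1$ on $\Delta$, centered at $\sqrt\epsilon$, with area form $d(1-\rho)\wedge d\theta$ and with $\{\theta=0\}$ equal to the segment from $\sqrt\epsilon$ to $0$.

These coordinates trivialize the normal bundle of $Q$ over the Lagrangian sphere $\partial C_M$. There $\alpha_V$ differs from $d\theta$ by a closed form on $\mathbb S$. This form is exact, by Stokes' theorem on $C_M$ if $n=3$. After a gauge transformation, $\alpha_V=d\theta$ over $\partial C_M$.

Take a tubular neighborhood map which sends the normal disks over $\partial C_M$ to the disks $\{x\}\times\Delta$, respecting the coordinates. The model form and $\omega_M$ then agree along $Q$ and on $T\Gamma$. The radial primitive of their difference vanishes on $T\Gamma$. So along $\Gamma$, Moser's vector field lies in the symplectic complement of $T\Gamma$, which is $T\mathbb S$. We obtain a symplectic tubular neighborhood in which $\Gamma$ is the union of the normal disks over $\partial C_M$, with the same functions $\rho$ and $\theta$.

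Let $\lambda_V$ satisfy \eqref{eq:collar} in this neighborhood. The closed forms $\lambda_V|_\Gamma-(1-\rho)d\theta$ and $\lambda_V|_{C_M}$ vanish near $Q$. They have primitives vanishing near $Q$, and these agree on $\Gamma\cap C_M$. Shrink $\Gamma$ to $\{\rho<\rho_0\}$ with $\rho_0<c/2$, taking $\rho_0>1$ if $c>2$. Extend the primitives to a function on $M$ vanishing near $Q$, and subtract its differential from $\lambda_V$. Now $\lambda_V|_{C_M}=0$ and $\lambda_V|_\Gamma=(1-\rho)d\theta$.

Let $C$ be the completion of a lift of $C_M\setminus Q$. It is disjoint from the other lifts and invariant under the Liouville flow, which gives (1). The completed preimage of $\Gamma\setminus Q$, with $\eta=1-\rho$ and with $\theta$ divided by $\ell$, gives (2) for $\delta=\rho_0-1$. Applying the Liouville flow for time $t$ replaces $\delta$ by $e^t\delta$.
\end{proof}

\subsection{The criterion}
\begin{proposition}\label{prop:ot}
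Suppose that $(M,Q)$ has a quadric chart of capacity $c$. If $N<\ell$, or if $c>2$, then $Y_N$ is overtwisted.
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:model} and~\ref{lem:normal}. Let $\mathcal T=(S^1\times\C,\ d\theta+v\,d\phi)$. Since $L$ embeds in $Q$, the map $(x,\theta,u)\mapsto(R^\theta x,u)$ embeds $L\times\mathcal T$ in $Y^-$, and it preserves the contact forms. The Legendrians $C_z=C\times\{z\}\subset Y^+$ satisfy
$$
C_z\cap Y^-=L\times\{\theta=-\nu z,\ \phi=z,\ v>\nu\}.
$$
In particular, $\bar C=C_0\cup\big(L\times\{\theta=\phi=0,\ 0\leq v\leq\nu\}\big)$ is a closed Legendrian disk.

\emph{The case $N<\ell$.} Here $0<\nu<1$. For $0<t\leq3/2$ choose a smooth family of curves $\gamma_t$ in the $(\phi,v)$-plane, each very close to the boundary of the half-strip $[0,t]\times[\nu,\infty)$. We take $\gamma_t$ to consist of two vertical rays, at $\phi=0$ and $\phi=t$, joined by a strictly convex arc symmetric about $\phi=t/2$, with $\int_{\gamma_t}v\,d\phi=\nu t$.

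Setting $\theta=-\int v\,d\phi$ lifts $\gamma_t$ to a Legendrian curve $\hat\gamma_t$ in $\mathcal T$. This curve is embedded. Indeed, at two points with the same image in $\C$ the values of $\phi$ differ by $1$, so the values of $\theta$ differ by approximately $\nu$. The two ends of $L\times\hat\gamma_t$ lie in $C_0$ and $C_t$. These are disjoint: this is clear for $t\neq1$, and $C_1=\zeta^{-N}C\times\{0\}$. So the closure of $L\times\hat\gamma_t$, together with the parts of $C_0$ and $C_t$ in $\{y=0\}$, is an embedded Legendrian sphere $\Sigma_t$. These spheres form an isotopy.

For small $t$, $\Sigma_t$ is the standard unknot. To see this, note that $d\theta+v\,d\phi=d(\theta+v\phi)-\phi\,dv$. This gives $1$-jet coordinates along the part $\nu/2\leq v\leq2\nu$ of $\bar C$, which we extend over the disk enclosed by that part. Over $v\leq2\nu$, the front of $\Sigma_t$ consists of two graphs that meet only in a cusp edge, located at the minimum of $v$ on $\gamma_t$. Over the remaining disk it consists of the graphs of $0$ and of a positive function, because $\partial_z$ is positively transverse to the contact structure on $Y^+$. This is the front of the standard unknot.

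For $t=3/2$, the image of $\gamma_t$ in $\C$ has a single double point, where $\phi=1/4$ meets $\phi=5/4$. The loop between these points bounds a teardrop of area close to $\nu$, which the rest of the curve does not enter. Shrink the teardrop monotonically by a compactly supported isotopy of $\C$, until the curve is an embedded arc with one tiny loop. During the isotopy, keep $\int v\,d\phi$ constant by pushing one ray sideways far from the origin, where unlimited area is available.

The Legendrian lifts agree outside a compact set. They stay embedded, because the area of the loop stays in $(0,1)$. A tiny loop in the Lagrangian projection is a stabilization. Thus $\Sigma_{3/2}$ is loose, and $Y_N$ is overtwisted.

\emph{The case $c>2$.} Take $\delta>1/\nu$ in Lemma~\ref{lem:normal}(2). We obtain an embedding of $L\times\mathcal T^+$ in $Y^+$, where
$$
\mathcal T^+=\big(S^1\times(-\delta,\infty)\times\R\big)/(\theta,\eta,z)\sim(\theta+\nu,\eta,z+1)
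$$
carries the form $dz+\eta\,d\theta$. For large $\eta$ it agrees with the embedding of $L\times\mathcal T$. So $\mathcal T^+$ and $\{v\leq\nu\}\subset\mathcal T$ form a contact solid torus $\mathcal T'$ with $L\times\mathcal T'\subset Y_N$. Consider the meridian disk
$$
D_{ot}=\{\theta=0,\ v\leq\nu\}\ \cup\ \{\theta=\nu z,\ \eta\geq-1/\nu\}.
$$
On the two pieces, the contact form restricts to $v\,d\phi$ and to $(1+\nu\eta)\,dz$. The latter vanishes exactly on the boundary, so $D_{ot}$ is an overtwisted disk. The Legendrian disk $\bar C$ meets the plastikstufe $L\times D_{ot}$ exactly in the product of $L$ with the closed leaf $\phi=z=0$, which is a collar of $\bar C$. Hence the plastikstufe is small with trivial rotation, and $Y_N$ is overtwisted.
\end{proof}

\subsection{Finding quadric charts}
We shall use that a smooth family of closed symplectic submanifolds is induced by a symplectic isotopy, see \cite{Aur}. The next proof is a variant of the usual passage from Seshadri constants to balls, compare \cite{MP}.

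\begin{lemma}\label{lem:kahler}
Let $M$ be projective and $\mathcal H$ very ample. Suppose that some divisor in $|k\mathcal H|$ has an ordinary double point. Then, for every smooth $Q\in|k\mathcal H|$ and every K\"ahler form dual to $Q$, there are quadric charts of every capacity $c<k$.
\end{lemma}

\begin{proof}
By Moser's theorem all these pairs are symplectomorphic, so it suffices to treat one of them. Let $s_0$ be a section with an ordinary double point at $x$, and let $s_1$ be a transverse section with $s_1(x)\neq0$. Choose holomorphic coordinates $\xi$ centered at $x$ with $s_0/s_1=\sum\xi_j^2$. Fix $c<c_1<c_2<k$. Potentials refer to the operator $\frac i{2\pi}\partial\bar\partial$.

Let $(t_i)$ be a basis of the sections of $\mathcal H$, and $(t_i')$ a basis of those vanishing at $x$. The weight $c_2\log\sum|t_i'|^2+(k-c_2)\log\sum|t_i|^2$ on $\mathcal H^k$ defines a K\"ahler form on $M\setminus\{x\}$. Near $x$ it has a potential $\psi=c_2\log|\xi|^2+O(1)$.

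Choose a radial, strictly plurisubharmonic function $\psi_1$ on $\C^{n-1}$ which equals $\pi|\xi|^2$ for $\pi|\xi|^2\leq c$ and equals $c_1\log|\xi|^2+O(1)$ at infinity. Put
$$
\psi_\delta(\xi)=\psi_1(\xi/\delta)+c_1\log\delta^2-c_3 .
$$
For $c_3$ large and all small $\delta$, we have $\psi_\delta<\psi$ near the boundary of a fixed coordinate ball. For $\delta$ small, we have $\psi_\delta>\psi$ on $\{\pi|\xi|^2\leq c\delta^2\}$, since $c_1<c_2$. The regularized maximum of $\psi$ and $\psi_\delta$ therefore defines a K\"ahler form on $M$ in the class $k\mathcal H$. In the coordinates $\xi/\delta$ it is standard on the ball of capacity $c$. Now take $Q=\{s_0=\epsilon\delta^2s_1\}$, which is smooth for all small $\epsilon>0$.
\end{proof}

By Donaldson hypersurfaces we mean the zero sets $Q_k$ of an asymptotically holomorphic, uniformly transverse sequence of sections of the powers of a prequantum line bundle over $(M,\omega)$, see \cite{Don}. Here $\omega_M=k\omega$.

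\begin{lemma}\label{lem:donaldson}
For large $k$, the pair $(M,Q_k)$ has a quadric chart of capacity $3$.
\end{lemma}

\begin{proof}
We use two results of Auroux \cite{Aur}. First, every asymptotically holomorphic sequence can be made uniformly transverse by a perturbation that is arbitrarily $C^1$-small in the rescaled metrics. Second, any two uniformly transverse sequences, even for different almost complex structures, give symplectically isotopic hypersurfaces for large $k$. So it suffices to treat one sequence.

Take an almost complex structure that is standard in a Darboux chart, and rescale the chart to Darboux coordinates $\xi$ for $k\omega$. The sections $s_k=(\sum\xi_j^2-\frac12)e^{-\pi|\xi|^2/2}$, cut off as in \cite{Don}, are asymptotically holomorphic. Let $s_k'$ be a small, uniformly transverse perturbation. Let $\chi$ be a fixed cutoff function equal to $1$ on the ball of capacity $3$ and supported in the ball of capacity $4$.

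On the larger ball, the sections $s_k'+t\chi\,(s_k-s_k')$, for $t\in[0,1]$, are $C^1$-close to the transverse holomorphic section $s_k$. So their zero sets form a smooth family of closed symplectic hypersurfaces. For $t=1$ we have the required chart.
\end{proof}

\section{Proofs of the main theorems and discussion}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{Av1,Kl}, there is an exact cobordism with concave end $\OB(W,\psi_1)\sqcup\OB(W,\psi_2)$ and convex end $\OB(W,\psi_1\psi_2)$. By \cite[Theorem 1.1]{CDK}, $\OB(W,\tau)$ is strongly fillable. So a strong filling of $Y_N$ yields one of $Y_{N-1}$, and eventually one of $Y_1$. Now apply Propositions~\ref{prop:frac} and~\ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Items (1)--(4) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:duality}. In (5) we may assume $\ell=1$. The circle and the real projective spaces fall under (1). The remaining compactifications are described in \cite{Aud}.

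For $S^m$ with $m\geq3$, for $\mathbb{HP}^m$ and for $Ca\mathbb P^2$, we have $n=d+1$, and $(d,r)$ equals $(m,m)$, $(4m,2m+2)$ and $(16,12)$ respectively; compare \cite[Section 6]{CDK}. Then $2(n-r)$ equals $2$, $4m-2$ and $10$, so (4) applies.

For $\CP^m$ we have $M=\CP^m\times\CP^m$ and $Q=\{\sum x_ix_i'=0\}$, and the zero section is $\{(x,\bar x)\}$. The lines in either factor through a generic point sweep out a copy of $\CP^m$, which meets the zero section once and transversely. So both line classes are essential, and Theorem~\ref{thm:main} applies.
\end{proof}

Let us check that this covers \cite[Theorem 1.2]{CDK}. Its first and third cases are listed in (1) and (5). In the second case $[\omega_Q]$ is divisible by some $k>1$, so the fiber is non-contractible in $P$, and $\pi_1(P)\to\pi_1(W)$ is injective. This falls under (1). In the fourth case $n\geq3$, $c_1(W)=0$ and $c_1(Q)=c[\omega_Q]$, so $r=c+1$. The hypothesis there says that $2(n-c-1)$ exceeds the maximal index of a Morse function on $W$, and hence exceeds $d$. This falls under (4).

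\begin{proof}[Proof of Theorem~\ref{thm:five}]
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{thm:main}. By Propositions~\ref{prop:genus0} and~\ref{prop:genus}, (d) implies (b). Assume (c), and let $A$ be the essential class. By Lemma~\ref{lem:duality}, $Q$ is connected and $d=6-2c_1(A)\in\{0,2\}$.

If $d=0$, then $b_2(M)=1$. From $A\cdot Q=1$ we get $[Q]=A$ and $Q\cdot Q=1$. Since $c_1(A)=3$, adjunction shows that $Q$ is a sphere. So $(M,Q)\cong(\CP^2,\CP^1)$ by \cite{McD1}.

If $d=2$, then $M$ contains a simple holomorphic sphere with $c_1=2$. By \cite{McD2}, $M$ is a blow-up of a rational or ruled surface, so $b_2^+(M)=1$. Thus $(A\cdot A)(Q\cdot Q)\leq(A\cdot Q)^2=1$. By adjunction $A\cdot A$ is even and non-negative, so $A\cdot A=0$ and the lines of class $A$ are embedded. As they cannot bubble, they are the fibers of an $S^2$-bundle \cite{McD1}, of which $Q$ is a section. If $Q$ were a sphere of square $2$, then by \cite{McD1} the pair would be $\CP^1\times\CP^1$ with its diagonal. We saw above that this pair has two essential classes.
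\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ot}]
We apply Proposition~\ref{prop:ot}. Case (1) follows from Lemma~\ref{lem:donaldson}. In case (2), choose sections $t_0,\dots,t_{n-1}$ of $\mathcal H$ such that the quotients $t_j/t_0$ are local coordinates centered at some point. Then $t_0^{k-2}\sum_{j\geq1}t_j^2$ has an ordinary double point there, and Lemma~\ref{lem:kahler} gives a chart with $c>2$.

In case (3) we have $\ell>1$. The cover defines a homomorphism $H_1(M\setminus Q;\Z)\to\Z_\ell$ that sends the meridian to a generator. So $\ell$ divides the degree of every curve in the embedding given by $|Q|$, and $M$ contains no line. A projective manifold whose dual variety is not a hypersurface is covered by lines. If the dual variety is a hypersurface, a general tangent hyperplane section has an ordinary double point. For both facts see \cite[Chapter 1]{GKZ}. So Lemma~\ref{lem:kahler}, with $k=1$, provides a quadric chart.
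\end{proof}

\subsection{Generalizations and questions}
The argument of Proposition~\ref{prop:genus0} gives fillable examples in every dimension: take for $M$ a hyperplane section of a projective manifold whose dual variety is not a hypersurface. However, we have proved the converse of Theorem~\ref{thm:main} only in dimension five. Also, our proof of overtwistedness needs a quadric chart, and Theorem~\ref{thm:main} makes no claim about weak fillings.

\begin{question}
For $n\geq4$, which pages with exactly one essential line class give strongly fillable $Y_N$? Is $\OB(W,\tau^{-1})$ overtwisted for every Liouville domain $W$ when $\ell>1$?
\end{question}

\end{document}
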